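\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbf E}
\newcommand{\eps}{\varepsilon}
\newcommand{\m}{\mathfrak m}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\Te}{\Theta^{\rm eff}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Diffusion approximation for nonlocal equations in randomly evolving media. Arbitrary time scaling and random drift.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider convolution type evolution equations whose coefficients are $\eps$-periodic in space and random stationary in time, on the time scale $\eps^\alpha$. For every $\alpha>0$, and with no symmetry assumption, we prove that the fluctuations of the solution, taken in a random moving frame and divided by $\eps^{\alpha/2}$, converge in law in $L^2$ to the solution of a linear stochastic partial differential equation. The kernel needs only a second moment. The medium is strongly mixing and merely measurable, and the Sobolev exponent required of the initial condition is optimal. For $\alpha\le2$ we also find the necessary and sufficient condition on the kernel under which the solution can be centered at the solution of a heat equation.
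\end{abstract}

\section{Introduction}

This paper concerns the random fluctuations of solutions to the problem
\begin{equation}\label{eq}
\partial_tu^\eps(x,t)=\frac1{\eps^{d+2}}\int_{\R^d}a\Big(\frac{x-y}\eps\Big)\Lambda\Big(\frac x\eps,\frac y\eps,\frac t{\eps^\alpha}\Big)\big(u^\eps(y,t)-u^\eps(x,t)\big)dy
\end{equation}
in $Q=\R^d\times(0,T)$, with $u^\eps(\cdot,0)=\imath$. The kernel $a$ is a probability density. The rate $\Lambda$ is periodic in its first two arguments and is a stationary random function of the third. Equations of this kind describe jump processes, such as the dispersal of a population, in a medium that changes with time. The medium changes more slowly than the particles cross a cell if $\alpha<2$, and faster if $\alpha>2$.

For time-independent periodic rates, homogenization was proved by Piatnitski and Zhizhina \cite{PZ17,PZ19}. Without symmetry it takes place in a moving frame. In \cite{PZ23} they treated rates that are random in time, with $\alpha=2$, and found that the frame is then random as well. Their paper \cite{PZ25} covers $\alpha<2$ for rates that are periodic and sufficiently smooth in time.

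For divergence form differential operators, the fluctuations were described by Kleptsyna, Piatnitski and Popier, in \cite{KPP15} for $\alpha=2$ and in \cite{KPPa,KPPb} for $\alpha\ne2$. In the last two papers the coefficients are smooth functions of a diffusion process. The normalization $\eps^{\alpha/2}$ and the form of the limit equation go back to these works.

\medskip
The closest result, and to our knowledge the only one on fluctuations for \eqref{eq}, is due to the same authors \cite{KPP26}. They obtain a limit stochastic partial differential equation (SPDE) when $\alpha=2$, the effective drift is deterministic, $a$ has a third moment, the maximal correlation coefficient of $\Lambda$ is integrable, and $\imath$ is a Schwartz function. The other scalings are left open there, and random drifts are excluded.

We remove the first three restrictions and weaken the last two. Theorem \ref{t1} in Section \ref{s3} gives the limit SPDE for all $\alpha>0$ and for an arbitrary, possibly random, drift. The solution is centered at its expectation. The kernel has two moments, as in the homogenization theorems, and the medium is strongly mixing with an integrable rate. The initial condition lies in $L^2$ if the equation conserves mass, in particular in the symmetric case, and in $H^{\min(1,\alpha/2)}$ otherwise. Proposition \ref{psharp} shows that this exponent cannot be lowered.

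We then replace the expectation by explicit functions. For $\alpha\le2$, Theorem \ref{t2} in Section \ref{s4} says exactly for which kernels a heat equation gives a correct centering. It contains both theorems of \cite{KPP26}. In their symmetric setting the exact condition is $\int_{|z|>R}a\,dz=o(R^{-3})$. The case $\alpha>2$ is the subject of Theorem \ref{t3} in Section \ref{s5}. Since no regularity in time is assumed, the diffusion matrix used for centering depends on $\eps$ when $\alpha\ne2$, and we do not expand it in powers of $\eps$.

\medskip
The proofs use Bloch waves, which were applied to time-independent convolution type operators in \cite{PSSZ22,PSSZ25}. The leading wave is obtained by perturbing an exponential dichotomy \cite{Cop}. Holomorphic perturbation of random operator cocycles is a known route to quenched limit theorems \cite{DFGV,Haf}. Here the perturbation parameter is a function of the jump, and the variances are estimated uniformly in this parameter and in the speed of the medium. Cauchy's inequalities then take the place of higher order correctors and higher moments. The conditions of Theorem \ref{t2} are analogous to Ibragimov's conditions for Edgeworth expansions \cite{Ibr}.

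\section{The setup}\label{s2}

Let $\mathcal T_\tau$ be a measurable, measure preserving flow on a standard probability space $(\Omega,\cF,\mathbf P)$, and let $\Lambda(\xi,\xi',\tau)=\boldsymbol\Lambda(\xi,\xi',\mathcal T_\tau\omega)$ with $\boldsymbol\Lambda$ measurable. We write $\Lambda(\tau)=\Lambda(\cdot,\cdot,\tau)$. Let $\cF_I$ be the completed $\sigma$-algebra generated by $\Lambda(\tau)$, $\tau\in I$, and set
\[
\m(r)=\sup\big\{|\mathbf P(A\cap A')-\mathbf P(A)\mathbf P(A')|:\ A\in\cF_{(-\infty,0]},\ A'\in\cF_{[r,\infty)}\big\}.
\]
Throughout the paper $0<\eps\le1$ and
\[
s=t/\eps^2,\qquad \mu=\eps^{2-\alpha},\qquad\text{so that}\quad \eps\mu^{-1/2}=\eps^{\alpha/2}.
\]
On the torus $\T^d=\R^d/\mathbb Z^d$ we consider the operators
\begin{align*}
L_sf(\xi)&=\int a(z)\Lambda(\xi,\xi-z,\mu s)\big(f(\xi-z)-f(\xi)\big)dz,\\
K_jf(\xi)&=\int a(z)\Lambda(\xi,\xi-z,\mu s)\,z^j f(\xi-z)\,dz,\qquad j=1,2.
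\end{align*}
Here $z^j$ is the $j$-th tensor power. All tensors are symmetrized, and a colon denotes full contraction. We write $\av f=\int_{\T^d}f$ and $\|f\|=\|f\|_{L^2(\T^d)}$. The transpose $A^\top$ refers to the bilinear pairing $\av{ff'}$, and $(\phi\otimes q)f=\phi\av{qf}$. For random functions or numbers, $\|f\|_\Omega=(\E\|f\|^2)^{1/2}$.

Our hypotheses are the following.
\begin{itemize}
\item[{\bf H1}] $a\ge0$, $\int a\,dz=1$ and $\int a(z)|z|^2dz<\infty$.
\item[{\bf H2}] $\Lambda$ is $\mathbb Z^d$-periodic in $\xi$ and in $\xi'$, and $0<\Lambda^-\le\Lambda\le\Lambda^+$.
\item[{\bf H3}] $\int_0^\infty\m(r)dr<\infty$.
\item[{\bf H4}] $\imath\in\cH$. Here $\cH=L^2(\R^d)$ if $L_s^\top1\equiv0$ (conservation of mass), and otherwise $\cH=H^\gamma(\R^d)$ with $\gamma=\min(1,\alpha/2)$.
\end{itemize}
Condition {\bf H3} follows from the mixing condition of \cite{KPP26}, because $\m$ does not exceed the maximal correlation coefficient. The \emph{symmetric case} is the one where $a$ is even and $\Lambda(\xi,\xi',\tau)=\Lambda(\xi',\xi,\tau)$. Mass is then conserved. The positive constants $C,c$ may change from line to line and never depend on $\eps$, $\mu$ or $\omega$.

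We use the cell problems of \cite{PZ23,KPP26}, with the medium running at speed $\mu$:
\begin{equation}\label{cell}
\begin{aligned}
&-\partial_sp=L_s^\top p,\qquad \av p=1,\qquad \beta=\av{pK_11},\\
&\partial_s\chi-L_s\chi=\beta-K_11,\qquad \av{p\chi}=0,\qquad \Theta=\av{p(\tfrac12K_21-K_1\chi)},\\
&\partial_s\chi_2-L_s\chi_2=\tfrac12K_21-K_1\chi+\beta\otimes\chi-\Theta,\qquad\av{p\chi_2}=0 .
\end{aligned}
\end{equation}
By Lemma \ref{l1} below, each of them has exactly one solution bounded on $\T^d\times\R$. These solutions are stationary, and the bounds do not depend on $\mu$. A subscript $s$ indicates the time. We put $\bar\beta=\E\beta_0$ and $\bar\Theta=\E\Theta_0$; both depend on $\mu$. If $\Lambda(\mu s)$ is replaced by a time-independent rate $M$, we write $\beta[M]$, $\Theta[M]$, and so on. For $M=\Lambda_*:=\E\Lambda(0)$ we write $\beta_*$, $\Theta_*$, $\chi_*$, and so on.

The limit noise is generated by the stationary process $Z=(Z_1,Z_2)$ given by
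\[
Z(\tau)=\begin{cases}
(\beta,\Theta)[\Lambda(\tau)],&\alpha<2,\\
(\beta_\tau,\Theta_\tau),&\alpha=2,\\
(\beta_*,\Theta_*)+\frac d{d\theta}\big|_{\theta=0+}(\beta,\Theta)[\Lambda_*+\theta(\Lambda(\tau)-\Lambda_*)],&\alpha>2 .
\end{cases}
\]
We set $\Te=\E Z_2(0)$. We shall see that $\Te$ is positive definite, and that it equals $\Theta_*$ if $\alpha>2$. Let $(B,W)$ be a Brownian motion, with $B$ vector-valued and $W$ matrix-valued, whose covariance is $\int_\R\Cov(Z(\tau),Z(0))d\tau$.

Let $u^0$ and $\bar u^\eps$ solve
\[
\partial_tu^0=\Te:\nabla^2u^0,\qquad \partial_t\bar u^\eps=\bar\Theta:\nabla^2\bar u^\eps,\qquad u^0(\cdot,0)=\bar u^\eps(\cdot,0)=\imath .
\]
They coincide if $\alpha=2$. For a constant real tensor $H$ of order three, the limit SPDE is
\begin{equation}\label{spde}
dv-\operatorname{div}(\Te\nabla v)\,dt=\nabla^2u^0:dW_t+H:\nabla^3u^0\,dt,\qquad v(\cdot,0)=0 .
\end{equation}
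Taking the Fourier transform in $x$, we see that its unique solution is $v_H=W_t:\nabla^2u^0+tH:\nabla^3u^0$, and that
\begin{equation}\label{vH}
\E\|v_H\|^2_{L^2(Q)}\le C\|\imath\|^2_{L^2}.
\end{equation}

Finally, the moving frame and its normalized fluctuation are
\[
X^\eps(t)=\eps\int_0^{t/\eps^2}\beta_r\,dr,\qquad B^\eps=\eps^{1-\alpha/2}\big(X^\eps-\E X^\eps\big).
\]
Before taking expectations we want to shift the slow variable and leave the microstructure in place. Let $\mathbb B_\eps=[-\pi/\eps,\pi/\eps)^d$, and let $[\eta]\in\mathbb B_\eps$ be the representative of $\eta$ modulo $2\pi\eps^{-1}\mathbb Z^d$. Denote by $\cP$ and $\mathcal S_y$ the Fourier multipliers with symbols $\mathbf 1_{\mathbb B_\eps}(\eta)$ and $e^{i[\eta]\cdot y}$. The operator $\mathcal S_y$ is unitary. If $f\in L^2(\T^d)$ and $\cP\psi=\psi$, it maps $f(x/\eps)\psi(x)$ to $f(x/\eps)\psi(x+y)$. The solution in the moving frame is
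\[
\tilde u^\eps(\cdot,t)=\mathcal S_{X^\eps(t)}u^\eps(\cdot,t).
\]
In the symmetric case $p=1$ and $\beta=0$, so that $\tilde u^\eps=u^\eps$.

\section{The general case}\label{s3}

\begin{theorem}\label{t1}
Let $\alpha>0$, assume {\bf H1}--{\bf H4}, and set
\[
U^\eps=\eps^{-\alpha/2}\Big(\tilde u^\eps-\E\tilde u^\eps-\eps\,(\chi-\E\chi)\Big(\frac x\eps,\frac t{\eps^2}\Big)\cdot\nabla\cP u^0\Big).
\]
Then $\E\|U^\eps\|^2_{L^2(Q)}\le C\|\imath\|_\cH^2$. As $\eps\to0$, the pair $(B^\eps,U^\eps)$ converges in law in $L^2(0,T)\times L^2(Q)$ to $(B,v_0)$, where $v_0$ solves \eqref{spde} with $H=0$.
\end{theorem}

\begin{remark}
Since $\chi$ is bounded and $\|\nabla(I-\cP)u^0\|_{L^2(Q)}\le C\|(I-\cP)\imath\|_{L^2}$, the projection $\cP$ can be dropped if $\alpha\le2$ or $\imath\in H^{\alpha/2-1}$. For $\alpha<2$ the whole corrector term can be dropped. The limit is not trivial in general: if $\Lambda$ depends on $\tau$ only, then $Z_2(\tau)=\frac12\Lambda(\tau)\int a(z)z^2dz$.
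\end{remark}

The proof occupies Sections \ref{s31}--\ref{s34}.

\subsection{Equations for the Bloch waves}\label{s31}

Let $\hat u$ be the unitary Fourier transform of $u$. The map
\[
u\mapsto\sum_{n\in\mathbb Z^d}\hat u(\eta+2\pi n/\eps)\,e^{2\pi in\cdot\xi}
\]
is unitary from $L^2(\R^d)$ onto $L^2(\mathbb B_\eps\times\T^d)$. We call its value at $\eta$ the \emph{fibre} of $u$, and we always write $k=\eps\eta$. On fibres, $\mathcal S_y$ acts as multiplication by $e^{i\eta\cdot y}$, and multiplication by $f(x/\eps)$ becomes multiplication by $f(\xi)$. The fibre of $\imath$ is
\begin{equation}\label{F}
F=\hat\imath(\eta)+f_\eta,\qquad \av{f_\eta}=0,\qquad\int_{\mathbb B_\eps}\|f_\eta\|^2d\eta=\|(I-\cP)\imath\|^2_{L^2}.
\end{equation}

For a complex function $g(z)$ with $|g|_a:=\int a|g|\,dz<\infty$ we define
\[
K^g_sf(\xi)=\int a(z)\Lambda(\xi,\xi-z,\mu s)g(z)f(\xi-z)dz,\qquad L^g_s=L_s+K_s^g .
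\]
The norm of $K^g_s$ in $L^2$ and in $L^\infty$ is at most $\Lambda^+|g|_a$. Let $P^g(s,r)$, $s\ge r$, be the propagator of $\partial_s-L_s^g$, and let $P=P^0$. By \eqref{eq}, the fibre of $u^\eps(\cdot,t)$ is $P^{g_k}(s,0)F$, where $g_k(z)=e^{-ik\cdot z}-1$. Note that $|g_k|_a\le C|k|$.

The next lemma and proposition are deterministic. They hold for every measurable rate satisfying {\bf H2}, with constants depending only on $a$ and $\Lambda^\pm$. Estimates of the type given in the lemma appear in \cite{PZ23}. We need them uniformly in $\mu$, so a proof is given in the Appendix.

\begin{lemma}\label{l1}
The first problem in \eqref{cell} has a solution with $c\le p\le C$. The operator $R(s,r)=P(s,r)-1\otimes p_r$ has norm at most $Ce^{-c(s-r)}$ in $L^\infty(\T^d)$ and in $L^2(\T^d)$. Moreover,
\begin{equation}\label{energy}
\|P^{g_k}(s,r)\|\le Ce^{-c|k|^2(s-r)},\qquad k\in[-\pi,\pi]^d .
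\end{equation}
\end{lemma}

\begin{prop}\label{p1}
There is $r_0\in(0,1)$ such that for $|g|_a<r_0$ there exist $\lambda_s\in\mathbb C$, $\phi_s\in L^\infty(\T^d)$ and $q_s\in L^2(\T^d)$, holomorphic in $g$, with
\begin{gather}
\partial_s\phi=(L^g_s-\lambda_s)\phi,\qquad-\partial_sq=(L^g_s-\lambda_s)^\top q,\notag\\
\av{p\phi}=\av{q\phi}=1,\qquad \lambda=\av{pK^g\phi},\label{waves}\\
|\lambda|+\|\phi-1\|_\infty+\|q-p\|\le C|g|_a,\qquad|\av q-1|\le C|g|_a^2 .\label{small}
\end{gather}
Put $\Pi_s=\phi_s\otimes q_s$ and $R^g(s,r)=(I-\Pi_s)P^g(s,r)=P^g(s,r)(I-\Pi_r)$. Then
\begin{equation}\label{split}
P^g(s,r)=e^{\int_r^s\lambda}\,\phi_s\otimes q_r+R^g(s,r),\qquad\|R^g(s,r)\|\le Ce^{-c(s-r)} .
\end{equation}
\end{prop}

\begin{proof}
We look for $\phi=1+\psi$ with
\[
\psi_s=\int_{-\infty}^sR(s,r)\big[K_r^g(1+\psi_r)-\lambda_r\psi_r\big]dr,\qquad\lambda_r=\av{p_rK^g_r(1+\psi_r)} .
\]
For small $|g|_a$ the right-hand side is a contraction of the unit ball of $L^\infty(\T^d\times\R)$, with values of size $O(|g|_a)$. The iterates are polynomials in $g$ and converge uniformly, so the fixed point is holomorphic. We have $\av{p\psi}=0$ because $R(s,r)^\top p_s=0$. Differentiating in $s$ gives the equation for $\phi$.

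In the same way we solve, in $L^\infty(\R;L^2(\T^d))$, the linear system
\[
q=(1-\av{\nu\phi})p+\nu,\qquad\nu_r=\int_r^\infty R(s,r)^\top(K_s^g-\lambda_s)^\top q_s\,ds .
\]
Then $\av{q\phi}=1$ and $\|q-p\|\le C|g|_a$. Differentiation shows that $\partial_sq+(L^g-\lambda)^\top q$ is, at each time, a multiple of $p$. Its pairing with $\phi$ equals $\partial_s\av{q\phi}=0$, so it vanishes. Also $\av q=1-\av{(q-p)\psi}$, which completes \eqref{small}.

The equations for $\phi$ and $q$ give the identity in \eqref{split} and the two expressions for $R^g$. Let $y_s=R^g(s,r)f$. Since $\av{q_sy_s}=0$, we have $|\av{p_sy_s}|\le C|g|_a\|y_s\|$, and hence $\|y_s\|\le2\|y_s-\av{p_sy_s}\|$. By Duhamel's formula,
\[
y_s-\av{p_sy_s}=R(s,r)y_r+\int_r^sR(s,r')K^g_{r'}y_{r'}\,dr' .
\]
Gronwall's lemma now gives the exponential decay, provided $r_0$ is small.
\end{proof}

The construction commutes with time shifts, so $\lambda,\phi,q$ are stationary. For a time-independent rate they are constant in time. We decrease $r_0$ so that $|\lambda|$ is less than a quarter of the decay rate in \eqref{split}, and so that every quantity of the form $1+O(|g|_a)$ that we divide by below stays within $1/2$ of $1$. We then fix $k_0\le1$ such that $|g_k|_a\le r_0/2$ for $|k|\le k_0$. For $k\in[-\pi,\pi]^d$ with $|k|>k_0$ we set $\Pi=0$ and $R^{g_k}=P^{g_k}$. By \eqref{energy}, this operator also decays exponentially.

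Define
\[
\varpi(r)=\int a(z)|z|^2\min(1,r|z|)\,dz,\qquad \mathrm e(x)=e^{-ix}-1+ix+\tfrac12x^2 .
\]
By {\bf H1}, $\varpi(r)\to0$ as $r\to0$. Also $\varpi(r)\ge cr$ for $r\le1$.

\begin{lemma}\label{l2}
Let $g\mapsto Y^g$ be holomorphic in $\{|g|_a<r_0\}$, with values in a Banach space and with norm at most $N$. Then $\|Y^g-Y^0\|\le CN|g|_a$. There are coefficients $Y'$, $Y''$, linear in $Y$ and of norm at most $CN$, such that
\[
Y^{g_k}=Y^0+ik\cdot Y'-k^2:Y''+O\big(N|k|^2\varpi(|k|)\big),\qquad|k|\le k_0 .
\]
If a uniformly bounded family of such maps tends to zero for each $g$, then so do its coefficients.
\end{lemma}

\begin{proof}
Cauchy's formula on complex lines gives the first bound. It also gives $Y^g=Y^0+Y_1[g]+Y_2[g,g]+O(N|g|_a^3)$ for $|g|_a\le r_0/2$, with multilinear terms of norm at most $CN$. We insert $g_k=-ik\cdot z-\frac12(k\cdot z)^2+\mathrm e(k\cdot z)$, where $|\mathrm e(k\cdot z)|_a\le C|k|^2\varpi(|k|)$. This gives the expansion with
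\[
k\cdot Y'=-Y_1[k\cdot z],\qquad k^2:Y''=\tfrac12Y_1[(k\cdot z)^2]+Y_2[k\cdot z,k\cdot z].
\]
The last assertion follows from Cauchy's formula and dominated convergence.
\end{proof}

We shall apply this lemma both pathwise and in the norm $\|\cdot\|_\Omega$. The latter is legitimate because the random maps involved are holomorphic and bounded uniformly in $\omega$.

Comparing the terms of order one and two in \eqref{waves} with \eqref{cell}, we find
\begin{equation}\label{coef}
\lambda'=-\beta,\qquad\lambda''=\Theta,\qquad\phi'=\chi,\qquad\phi''=\chi_2 .
\end{equation}
For $g=g_k$ with $|k|\le k_0$ we put
\[
h=\int_0^s(\lambda_r+ik\cdot\beta_r)dr,\qquad\sigma(k)=\E\lambda_0+ik\cdot\bar\beta ,
\]
so that $\E h=s\sigma(k)$. Since $\exp\int_0^s\lambda=\av{p_sP^{g_k}(s,0)\phi_0}$, estimate \eqref{energy} gives $\operatorname{Re}h\le C-c|k|^2s$. We take expectations, let $s\to\infty$, and use Lemma \ref{l2}. The result is
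\begin{equation}\label{sigma}
\begin{gathered}
|e^h|\le Ce^{-c|k|^2s},\qquad\operatorname{Re}\sigma(k)\le-c|k|^2,\\
|\sigma(k)+k^2:\bar\Theta|\le C|k|^2\varpi(|k|),\qquad\bar\Theta\ge cI .
\end{gathered}
\end{equation}

\subsection{Convergence of the random coefficients}\label{s32}

We use the classical inequality $|\Cov(Y_1,Y_2)|\le C\m(r)\|Y_1\|_\infty\|Y_2\|_\infty$ for variables that depend on the medium before some time $\tau$ and after $\tau+r$, respectively. The following form of the invariance principle is proved in the Appendix.

\begin{lemma}\label{l3}
Let $Y(\tau)=\mathbf Y(\mathcal T_\tau\omega)$ be a bounded centered process in $\R^n$. Suppose that, for each $m\ge0$, $Y(0)$ differs by at most $Ce^{-cm}$ from an $\cF_{[-m,m]}$-measurable variable. Then the covariance of $Y$ is integrable. As $S\to\infty$, the process $S^{-1/2}\int_0^{St}Y\,d\tau$ converges in law in $L^2(0,T)$ to a Brownian motion with covariance $\int_\R\Cov(Y(\tau),Y(0))d\tau$. For fixed $t$, the squares $S^{-1}|\int_0^{St}Y\,d\tau|^2$ are uniformly integrable.
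\end{lemma}

For $|g|_a<r_0$ define
\[
\zeta(\tau)=\lambda[\Lambda(\tau)]\ \ (\alpha<2),\qquad\zeta(\tau)=\lambda_\tau\ \ (\alpha=2),\qquad\zeta(\tau)=\av{q_*L^g[\Lambda(\tau)]\phi_*}\ \ (\alpha>2).
\]
We write $R^g_*(s)$ for the operator $R^g(s,0)$ of the averaged rate $\Lambda_*$.

\begin{prop}\label{p2}
Uniformly in $\mu>0$, $|g|_a<r_0$ and $s\ge0$:
\begin{itemize}
\item[(a)] $\|\phi_s-\phi_*\|_\Omega+\|q_s-q_*\|_\Omega\le C\mu^{-1/2}$;
\item[(b)] $\|R^g(s,0)f-R_*^g(s)f\|_\Omega\le C\mu^{-1/2}e^{-cs}\|f\|$ for deterministic $f$, and this also holds for $g=g_k$ with $|k|>k_0$;
\item[(c)] $\|\int_0^s(\lambda_r-\E\lambda_0)dr\|_\Omega\le C\mu^{-1/2}(1+s)^{1/2}$;
\item[(d)] $|\E\lambda_0-\lambda_*|\le C/\mu$.
\end{itemize}
Moreover, for fixed $g$ and $t$, as $\eps\to0$,
\begin{itemize}
\item[(e)] $\E\lambda_0\to\E\zeta(0)$ and $\eps^{2-\alpha/2}\big\|\int_0^{t/\eps^2}\big(\lambda_r-\zeta(\mu r)-\E[\lambda_0-\zeta(0)]\big)dr\big\|_\Omega\to0$.
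\end{itemize}
Finally, $Z=(-\zeta',\zeta'')$, and $Z-\E Z$ satisfies the assumptions of Lemma \ref{l3}.
\end{prop}

\begin{proof}
\emph{Step 1. The case $\mu\le1$.} Here (a), (b) and (d) follow from the deterministic bounds. For $m\ge0$ set
\[
p^{(m)}=P(m,0)^\top1,\qquad\Psi^{(m)}=P^g(0,-m)1,\qquad\lambda^{(m)}=\frac{\av{p^{(m)}K_0^g\Psi^{(m)}}}{\av{p^{(m)}\Psi^{(m)}}}.
\]
We have $\av{p^{(m)}}=1$ and $\|p^{(m)}-p_0\|\le Ce^{-cm}$. By \eqref{small} and \eqref{split},
\[
e^{-\int_{-m}^0\lambda}\,\Psi^{(m)}=\av{q_{-m}}\phi_0+O(|g|_ae^{-cm})\quad\text{in }L^2(\T^d).
\]
Hence $|\lambda_0-\lambda^{(m)}|\le Ce^{-cm}$, and $\lambda^{(m)}$ is $\cF_{[-\mu m,\mu m]}$-measurable. Choosing $m=r/3$ gives
\begin{equation}\label{covslow}
|\Cov(\lambda_r,\lambda_0)|\le C\big(e^{-cr}+\m(\mu r/3)\big),
\end{equation}
and (c) follows. If $\alpha=2$, then (e) is trivial. The last assertion then follows from \eqref{coef} and from Lemma \ref{l2} applied to $\lambda_0-\lambda^{(m)}$.

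Let $\alpha<2$, so that $\mu\to0$. The last assertion is clear, since $Z(0)$ is a function of $\Lambda(0)$. By Duhamel's formula,
\[
\Psi^{(m)}-e^{mL_0^g}1=\int_{-m}^0P^g(0,r)(L_r^g-L_0^g)e^{(r+m)L^g_0}1\,dr .
\]
The function $e^{(r+m)L_0^g}1$ is bounded, and a measurable stationary process is continuous in mean square. So for fixed $m$ this difference tends to zero in $\|\cdot\|_\Omega$. The same argument applies to $p^{(m)}$. Thus $\lambda^{(m)}$ converges in probability to its counterpart for the frozen rate $\Lambda(0)$.

Letting $m\to\infty$, we see that $D_r=\lambda_r-\zeta(\mu r)$ satisfies $\E|D_0|^2\to0$. The process $D$ also obeys \eqref{covslow}. Therefore
\[
\mu\int_0^\infty|\Cov(D_r,D_0)|dr\le C\mu+C\int_0^\infty\min\big(\E|D_0|^2,\m(\tau/3)\big)d\tau\to0 ,
\]
which gives (e).

\smallskip
\emph{Step 2. Proof of (a) and (b) for $\mu\ge1$.} Put $\tilde L_r=L^g_r-L^g_*$. For a deterministic function $f_r(\xi)$ and an interval $I$,
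\begin{equation}\label{noise}
\Big\|\int_I\tilde L_rf_r\,dr\Big\|_\Omega\le C\mu^{-1/2}\Big(\int_I\|f_r\|^2dr\Big)^{1/2},
\end{equation}
and the same holds for $\tilde L_r^\top$, whenever $|g|_a\le2$. To see this, apply Minkowski's inequality in $z$. For fixed $(\xi,z)$ the covariance of $\Lambda(\xi,\xi-z,\mu r)$ is bounded by $C\m(\mu|r-r'|)$, and Young's inequality in time gives \eqref{noise}.

Since $\partial_rR^g(s,r)=-R^g(s,r)L_r^g$, integrating the $r$-derivative of the function $e^{-(s-r)\lambda_*}R^g(s,r)\phi_*$ gives
\[
(I-\Pi_s)\phi_*=-\int_{-\infty}^se^{-(s-r)\lambda_*}R^g(s,r)\tilde L_r\phi_*\,dr .
\]
An integration by parts then yields the pathwise bound
\begin{equation}\label{N}
\|(I-\Pi_s)\phi_*\|\le C\cN_s,\qquad\cN_s=\int_0^\infty e^{-cm}\Big\|\int_{s-m}^s\tilde L_r\phi_*\,dr\Big\|\,dm .
\end{equation}
By \eqref{noise}, $\|\cN_s\|_\Omega\le C\mu^{-1/2}$. The transposed computation uses $\partial_sR^g(s,r)=L_s^gR^g(s,r)$ and gives the same bound for $\|(I-\Pi_s^\top)q_*\|_\Omega$. So, up to errors $O(\mu^{-1/2})$ in $\|\cdot\|_\Omega$,
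\[
\phi_*\approx\av{q_s\phi_*}\phi_s,\qquad q_*\approx\av{q_*\phi_s}q_s .
\]
For $g=0$ the second relation reads $p_*\approx p_s$. Pairing the first one with $p_s$ gives $\av{q_s\phi_*}\approx\av{p_s\phi_*}\approx1$, so $\phi_s\approx\phi_*$. Then $\av{q_*\phi_s}\approx1$, so $q_s\approx q_*$. This proves (a).

Integrating the $r$-derivative of $R^g(s,r)R_*^g(r)f$, we obtain
\begin{align*}
R^g(s,0)f-R^g_*(s)f={}&R^g(s,0)(\Pi_*-\Pi_0)f-(\Pi_s-\Pi_*)R^g_*(s)f\\
&+\int_0^sR^g(s,r)\tilde L_rR^g_*(r)f\,dr .
\end{align*}
The first two terms are controlled by (a), and they are absent if $|k|>k_0$. Let $N_r=\int_r^s\tilde L_{r'}R^g_*(r')f\,dr'$. The last term equals
\[
R^g(s,0)N_0-\int_0^sR^g(s,r)L_r^gN_r\,dr,
\]
and $\|N_r\|_\Omega\le C\mu^{-1/2}e^{-cr}\|f\|$ by \eqref{noise}. This proves (b).

\smallskip
\emph{Step 3. Proof of (c), (d) and (e) for $\mu\ge1$.} In this step $\zeta(\tau)=\av{q_*L^g[\Lambda(\tau)]\phi_*}$. We renormalize $\phi$ so that it depends only on the past:
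\[
\Phi_s=\frac{\phi_s}{\av{q_*\phi_s}},\qquad\Phi_s^{(m)}=\frac{P^g(s,s-m)\phi_*}{\av{q_*P^g(s,s-m)\phi_*}},\qquad y_s=\Phi_s-\phi_* .
\]
By \eqref{small}, \eqref{split} and \eqref{N},
\begin{equation}\label{Phi}
\|\Phi_s-\Phi_s^{(m)}\|\le Ce^{-cm}\min(1,\cN_{s-m}),\qquad m\ge0 .
\end{equation}
Letting $m\to\infty$ shows that $y_s$ is $\cF_{(-\infty,\mu s]}$-measurable. Taking $m=0$ gives $\|y_s\|\le C\cN_s$. Both $y_s$ and $\partial_sy_s=L^g_s\Phi_s-\av{q_*L_s^g\Phi_s}\Phi_s$ are bounded in $L^\infty(\T^d)$, and the latter also depends only on the past.

Pairing the equation for $\phi$ with $q_*$, we get
\begin{equation}\label{lam}
\lambda_s=\zeta(\mu s)+D_s-\partial_s\log\av{q_*\phi_s},\qquad D_s=\av{b_sy_s},\qquad b_s=\tilde L_s^\top q_* .
\end{equation}
Here $b_s$ is a centered function of $\Lambda(\mu s)$, and $|b_s|$ is dominated by a deterministic function bounded in $L^2(\T^d)$. So the covariance inequality can be applied at each point $\xi$.

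We have $\E\zeta=\lambda_*$, and the last term in \eqref{lam} has mean zero by stationarity. Write $y_0=y_{-m}+\int_{-m}^0\partial_ry_r\,dr$ and let $m\to\infty$. This gives
\[
|\E\lambda_0-\lambda_*|=|\E D_0|\le C\int_0^\infty\m(\mu r)dr ,
\]
which is (d).

Let $\Gamma(r)=\Cov(D_r,D_0)$. Since $\|D_0\|_\Omega\le C\mu^{-1/2}$, we have $|\Gamma|\le C/\mu$. Replace $\Phi_r$ in $D_r$ by $\Phi_r^{(r/2)}$. By \eqref{Phi} this changes $D_r$ by at most $C\mu^{-1/2}e^{-cr}$ in $\|\cdot\|_\Omega$. The new variable is bounded and $\cF_{[\mu r/2,\infty)}$-measurable. Hence
\begin{equation}\label{Gam}
\mu|\Gamma(r)|\le Ce^{-cr}+C\min\big(1,\mu\,\m(\mu r/2)\big).
\end{equation}
Thus $\int_0^\infty|\Gamma|\,dr\le C/\mu$. By (a), $\|\log\av{q_*\phi_s}\|_\Omega\le C\mu^{-1/2}$. The covariance of $\zeta$ is at most $C\m$. So \eqref{lam} gives (c).

To obtain (e) it now suffices to show that $\mu\int_0^\infty|\Gamma|\,dr\to0$ as $\mu\to\infty$. The integral of the last term in \eqref{Gam} equals $C\int_0^\infty\min(\mu^{-1},\m(\tau/2))d\tau$, which tends to zero. By dominated convergence, it remains to prove that $\mu\Gamma(r)\to0$ for each fixed $r>0$.

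Let $\rho=\mu^{-3/4}<r$. Then $D_r=\av{b_ry_{r-\rho}}+O(\rho)$, and the error contributes $O(\mu\rho\mu^{-1/2})=o(1)$ to $\mu\Gamma(r)$. In the main term we may replace $b_r$ by $\check b=\E(b_r\,|\,\cF_{(-\infty,\mu(r-\rho)]})$. Therefore
\[
\mu|\Gamma(r)|\le C\big(\E\big[\|\check b\|^2\,\mu\cN^2_{r-\rho}\big]\big)^{1/2}+o(1).
\]
The variable $\|\check b\|$ is bounded, and $\E\|\check b\|^2\le C\m(\mu\rho)\to0$. So it is enough to check that $\mu\cN_0^2$ is uniformly integrable as $\mu\to\infty$. We have
\[
\mu\cN_0^2\le C\int_0^\infty\!\!\int_{\T^d}e^{-cm}\Big|\mu^{-1/2}\int_{-\mu m}^0\big((L^g[\Lambda(\tau)]-L_*^g)\phi_*\big)(\xi)\,d\tau\Big|^2d\xi\,dm .
\]
For fixed $(m,\xi)$ the square is uniformly integrable by Lemma \ref{l3}, and its expectation is at most $Cm$. Dominated convergence in $(m,\xi)$ gives the claim, and (e) is proved.

Finally, let $M_\theta=\Lambda_*+\theta(\Lambda(\tau)-\Lambda_*)$, $0\le\theta\le1$. The bounds \eqref{N} and \eqref{Phi} hold for any rate. For $M_\theta$ they give $\|y\|\le C\theta$. Then \eqref{lam} gives $\lambda[M_\theta]=\lambda_*+\theta(\zeta(\tau)-\lambda_*)+O(\theta^2)$, uniformly in $g$. By Lemma \ref{l2} and \eqref{coef}, the derivative in the definition of $Z$ exists and $Z=(-\zeta',\zeta'')$. In particular, $Z(0)$ is a bounded function of $\Lambda(0)$, and $\Te=\Theta_*$.
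\end{proof}

Define
\[
\kappa^\eps(t)=\eps^{2-\alpha/2}\int_0^{t/\eps^2}(\Theta_r-\bar\Theta)dr .
\]
The second expression in (e) is bounded uniformly in $g$, $\eps$ and $t\le T$, by (c) and the integrability of the covariance of $\zeta$. Lemma \ref{l2} therefore shows that $(B^\eps,\kappa^\eps)(t)-\eps^{\alpha/2}\int_0^{t/\eps^\alpha}(Z-\E Z)d\tau$ tends to zero in mean square, boundedly in $t$. Together with Lemma \ref{l3}, this gives
\begin{equation}\label{clt}
\begin{gathered}
\bar\Theta\to\Te,\qquad(B^\eps,\kappa^\eps)\to(B,W)\ \text{ in law in }L^2(0,T),\\
|\kappa^\eps(t)|^2\ \text{ is uniformly integrable as }\eps\to0,\text{ for each }t.
\end{gathered}
\end{equation}
By \eqref{sigma}, $\Te\ge cI$.

\subsection{Convergence of the remainder}\label{s33}

Let $w^\eps(\cdot,t)$ be the deterministic function with fibre
\[
e^{s\sigma(k)}\Pi_*F+e^{isk\cdot\bar\beta}R_*^{g_k}(s)F .
\]
The first term is absent if $|k|>k_0$. Set
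\[
G^\eps=\eps^{-\alpha/2}\Big(\tilde u^\eps-w^\eps-\eps\,(\chi-\chi_*)\Big(\frac x\eps,\frac t{\eps^2}\Big)\cdot\nabla\cP u^0\Big).
\]
We call $\imath$ \emph{band-limited} if $\hat\imath$ has compact support. We shall often use the function
\begin{equation}\label{j}
j_k(s)=|k|e^{-c|k|^2s}+e^{-cs},\qquad\text{for which}\quad\int_0^\infty j_k(t/\eps^2)^2dt\le C\eps^2 .
\end{equation}

\begin{prop}\label{p3}
We have $\E\|G^\eps\|^2_{L^2(Q)}\le C\|\imath\|_\cH^2$. If $\imath$ is band-limited, then $\E\|G^\eps-\kappa^\eps:\nabla^2u^0\|^2_{L^2(Q)}\to0$.
\end{prop}

\begin{proof}
Let $Y_s=\int_0^s\beta_rdr$. By \eqref{split}, the fibre of $\tilde u^\eps-w^\eps$ is $J_1+J_2+J_3$, where
\begin{gather*}
J_1=(e^h-e^{s\sigma})\Pi_*F,\qquad J_2=e^h\big(\phi_s\av{q_0F}-\phi_*\av{q_*F}\big),\\
J_3=e^{ik\cdot Y_s}R^{g_k}(s,0)F-e^{isk\cdot\bar\beta}R^{g_k}_*(s)F .
\end{gather*}
Only $J_3$ is present if $|k|>k_0$. Lemma \ref{l2} and Proposition \ref{p2}(c) give
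\begin{equation}\label{h}
\begin{gathered}
\|Y_s-s\bar\beta\|_\Omega\le C\mu^{-1/2}(1+s)^{1/2},\qquad\|h-s\sigma\|_\Omega\le C|k|^2\mu^{-1/2}(1+s)^{1/2},\\
\|h-s\sigma+\eps^{\alpha/2}\eta^2:\kappa^\eps(t)\|_\Omega\le C|k|^2\varpi(|k|)\mu^{-1/2}(1+s)^{1/2}.
\end{gathered}
\end{equation}
Together with \eqref{sigma}, this yields $\|e^h-e^{s\sigma}\|_\Omega\le C\mu^{-1/2}|k|e^{-c|k|^2s}$, which bounds $J_1$. The term $J_3$ is bounded by Proposition \ref{p2}(b) and \eqref{h}. The bracket in $J_2$ is holomorphic in $g$. By Proposition \ref{p2}(a) its norm is at most $C\mu^{-1/2}\|F\|$, and at $g=0$ it equals $\av{(p_0-p_*)f_\eta}$. Using Lemma \ref{l2}, we arrive at
\begin{equation}\label{key}
\|J_1\|_\Omega+\|J_2-e^h\av{(p_0-p_*)f_\eta}\|_\Omega+\|J_3\|_\Omega\le C\mu^{-1/2}j_k(s)\|F\| .
\end{equation}
Since $\|\chi_s-\chi_*\|_\Omega\le C\mu^{-1/2}$, the fibre of the corrector term in $G^\eps$ obeys the same bound. Integrating with the help of \eqref{F} and \eqref{j}, we get
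\[
\E\|G^\eps\|^2_{L^2(Q)}\le C\|\imath\|^2_{L^2}+C\eps^{-\alpha}\|p_0-p_*\|_\Omega^2\,\|(I-\cP)\imath\|_{L^2}^2 .
\]
If mass is conserved, then $p=p_*=1$ and the last term vanishes. Otherwise we use $\|p_0-p_*\|_\Omega\le C\min(1,\mu^{-1/2})=C\eps^{\alpha/2-\gamma}$ and $\|(I-\cP)\imath\|_{L^2}\le C\eps^\gamma\|\imath\|_{H^\gamma}$. The first assertion follows.

Now let $\imath$ be band-limited. For small $\eps$ we have $F=\hat\imath(\eta)$ and $|k|\le C\eps\le k_0$. By linearity we may take $F=1$. All the estimates below are uniformly bounded in $(\eta,t)$ after division by $\eps^{\alpha/2}$. So it suffices to argue for fixed $\eta$ and $t>0$. Put $\mathcal E=e^{-t\eta^2:\Te}$. By \eqref{sigma}, \eqref{clt} and \eqref{h}, $e^{s\sigma}\to\mathcal E$, and $e^h\to\mathcal E$ in probability.

Both $R^g(s,0)1$ and $R^g_*(s)1$ vanish at $g=0$. So Lemma \ref{l2}, Proposition \ref{p2}(b) and \eqref{h} give $\|J_3\|_\Omega\le C|k|\mu^{-1/2}e^{-cs}=o(\eps^{\alpha/2})$.

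By \eqref{small}, \eqref{coef} and Lemma \ref{l2}, the bracket in $J_2$ equals $ik\cdot(\chi_s-\chi_*)+O(|k|^2\mu^{-1/2})$ in $\|\cdot\|_\Omega$. Moreover,
\[
\|(e^h-\mathcal E)\,k\cdot(\chi_s-\chi_*)\|_\Omega\le C|k|\,\|e^h-e^{s\sigma}\|_\Omega+C|e^{s\sigma}-\mathcal E|\,|k|\mu^{-1/2}=o(\eps^{\alpha/2}).
\]
Thus $J_2$ cancels the corrector term up to $o(\eps^{\alpha/2})$.

Finally, $\Pi_*1=1+O(|k|)$ and
\[
\eps^{-\alpha/2}(e^h-e^{s\sigma})=\eps^{-\alpha/2}(h-s\sigma)\int_0^1e^{\theta h+(1-\theta)s\sigma}d\theta .
\]
The integral is bounded and tends to $\mathcal E$ in probability. By \eqref{h} and the uniform integrability in \eqref{clt}, $\|\eps^{-\alpha/2}J_1+\eta^2:\kappa^\eps(t)\,\mathcal E\|_\Omega\to0$. This proves the second assertion.
\end{proof}

\subsection{Proof of Theorem \ref{t1}}\label{s34}

We have $U^\eps=G^\eps-\E G^\eps$ and $\E\kappa^\eps=0$. So Proposition \ref{p3} also holds with $U^\eps$ in place of $G^\eps$. For band-limited $\imath$, the map $\kappa\mapsto\kappa:\nabla^2u^0$ is continuous from $L^2(0,T)$ to $L^2(Q)$, and the convergence in law follows from \eqref{clt}.

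Band-limited functions are dense in $\cH$. Both $U^\eps$ and $v_0$ are linear in $\imath$ and bounded in mean square by $C\|\imath\|_\cH$, uniformly in $\eps$. The convergence therefore extends to every $\imath\in\cH$ by \cite[Theorem 3.2]{Bil}. The same argument shows that $(B^\eps,G^\eps)$ converges in law to $(B,v_0)$. \qed

\subsection{Optimality of Condition H4}

\begin{prop}\label{psharp}
There are $a$ and $\Lambda$ satisfying {\bf H1}--{\bf H3} with the following property. For every $\alpha>0$ and $0\le\gamma'<\min(1,\alpha/2)$ there is $\imath\in H^{\gamma'}$ for which $\|U^\eps\|_{L^2(Q)}$ is not bounded in probability as $\eps\to0$.
\end{prop}

\begin{proof}
Let $a$ be the indicator of $[-\frac12,\frac12]^d$, and let $\Lambda(\xi,\xi',\tau)=1+\theta(\tau)\cos2\pi\xi_1'$. Here $\theta$ is the stationary Markov process that switches between $\pm\frac12$ at unit rate. Then $L_s^\top p=(1+\theta(\mu s)\cos2\pi\xi_1)\av p-p$. Hence $p_*=1$ and
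\[
p_0=1+\varsigma\cos2\pi\xi_1,\qquad\varsigma=\int_0^\infty e^{-r}\theta(\mu r)dr,\qquad\E\varsigma=0,\qquad\E\varsigma^2=\frac1{4(1+2\mu)} .
\]
Put $\varsigma_\eps=\max(1,\mu^{1/2})\varsigma$. Then $\E\varsigma_\eps^2\ge1/12$. The squares $\varsigma_\eps^2$ are uniformly integrable, by the argument used for $\mu\cN_0^2$. So $\varsigma_\eps$ does not tend to zero in probability along any sequence.

Fix a sequence $\eps\to0$, and suppose that $U^\eps$ is bounded in probability for every $\imath\in H^{\gamma'}$. By the Banach--Steinhaus theorem, the linear maps $\imath\mapsto U^\eps$ are then equicontinuous for convergence in probability. Take a band-limited $\psi\ne0$ and
\[
\imath_\eps(x)=\eps^\gamma\cos(2\pi x_1/\eps)\,\psi(x),\qquad\gamma=\min(1,\alpha/2).
\]
Since $\imath_\eps\to0$ in $H^{\gamma'}$, the corresponding $U^\eps$ tends to zero in probability.

On the other hand, the fibre of $\imath_\eps$ is $f_\eta=\eps^\gamma\hat\psi(\eta)\cos2\pi\xi_1$, and $\eps^{\gamma-\alpha/2}=\max(1,\mu^{1/2})$. So \eqref{key} shows that $G^\eps$, and hence $U^\eps$, equals $\frac12\varsigma_\eps\exp(t\Te:\nabla^2)\psi+o(1)$ in mean square. This is a contradiction.
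\end{proof}

\section{The case $\alpha\le2$}\label{s4}

We now use the ordinary moving coordinates and center at the solution of the heat equation:
\[
V^\eps(x,t)=\eps^{-\alpha/2}\Big(u^\eps(x+X^\eps(t),t)-\bar u^\eps(x,t)-\eps\chi\Big(\frac{x+X^\eps(t)}\eps,\frac t{\eps^2}\Big)\cdot\nabla\bar u^\eps(x,t)\Big).
\]
Define
\begin{gather*}
\bar a(z)=a(z)\,\E\av{p_0\Lambda(\cdot,\cdot-z,0)},\qquad \mathcal M(R)=\int_{|z|\le R}\bar a(z)z^3dz,\\
H_0=\E\av{p(\tfrac12K_2\chi-K_1\chi_2)} .
\end{gather*}
Note that $\Lambda^-a\le\bar a\le\Lambda^+a$.

\begin{theorem}\label{t2}
Let $0<\alpha\le2$ and assume {\bf H1}--{\bf H3}. The following statements are equivalent.
\begin{itemize}
\item[(i)] There is a constant real tensor $H$ such that, for every Schwartz function $\imath$, $V^\eps$ converges in law in $L^2(Q)$ to the solution $v_H$ of \eqref{spde}.
\item[(ii)] As $R\to\infty$,
\begin{equation}\label{tail}
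\int_{|z|>R}a(z)\,dz=o\big(R^{-2-\alpha/2}\big),
\end{equation}
and, if $\alpha=2$, the tensor $\mathcal M(R)$ has a limit $\mathcal M(\infty)$.
\end{itemize}
If they hold, then $(B^\eps,V^\eps)$ converges in law to $(B,v_H)$ for every $\imath\in\cH$. Here $H=0$ if $\alpha<2$, and $H=H_0-\frac16\mathcal M(\infty)$ if $\alpha=2$.
\end{theorem}

\begin{remark}
A finite moment of order $2+\alpha/2$ implies (ii). For $\alpha=2$ we thus recover Theorems 1 and 2 of \cite{KPP26}, the second one being read in the moving frame, and the drift need not be deterministic. Our $H$ agrees with the tensor given there in the symmetric case. In the non-symmetric part of \cite{KPP26} the tensor is printed with the opposite sign. Taylor's formula in the case $\Lambda\equiv1$ confirms the sign given here.

In the symmetric case $\bar a$ is even, so (ii) reduces to \eqref{tail}. For instance, when $\alpha=2$ the conclusion holds for $a(z)\sim|z|^{-d-3}/\log|z|$, which has no third moment, and fails for $a(z)\sim|z|^{-d-3}$.
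\end{remark}

\begin{proof}[Proof of Theorem \ref{t2}]
\emph{Step 1. Reduction to a deterministic term.} Let $d^\eps$ be the function with Fourier transform
\[
\hat d^\eps=\eps^{-\alpha/2}\big(e^{s\sigma(k)}-e^{-sk^2:\bar\Theta}\big)\hat\imath(\eta)\,\mathbf 1_{|k|\le k_0},
\]
and let
\[
V_1^\eps=\eps^{-\alpha/2}\big(\tilde u^\eps-\cP\bar u^\eps-\eps\chi(x/\eps,s)\cdot\nabla\cP\bar u^\eps\big).
\]
Denote by $\mathcal J$ the operator $\mathcal S_{-X^\eps(t)}$ followed by the substitution $x\to x+X^\eps(t)$. It is an isometry of $L^2(Q)$, and it fixes the range of $\cP$. The difference $V^\eps-\mathcal JV_1^\eps$ involves only $(I-\cP)\bar u^\eps$. Since $\chi$ is bounded,
\[
\|V^\eps-\mathcal JV_1^\eps\|_{L^2(Q)}\le C\eps^{1-\alpha/2}\|(I-\cP)\imath\|_{L^2}.
\]
For $|k|\le k_0$, the fibre of $\eps^{\alpha/2}(V_1^\eps-G^\eps-d^\eps)$ is
\[
e^{s\sigma}(\Pi_*F-\hat\imath)+e^{isk\cdot\bar\beta}R_*^{g_k}(s)F-ik\cdot\chi_*\,\mathcal E\hat\imath-ik\cdot\chi_s\big(e^{-t\eta^2:\bar\Theta}-\mathcal E\big)\hat\imath ,
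\]
where $\mathcal E=e^{-t\eta^2:\Te}$ as before. By \eqref{small},
\begin{equation}\label{PiF}
\|\Pi_*F-\hat\imath(\eta)\|\le C|k|\,\|F\|+\|p_*-1\|\,\|f_\eta\| .
\end{equation}
So this fibre has norm at most $Cj_k(s)\|F\|+C\|p_*-1\|\|f_\eta\|$. The same bound is clear for $|k|>k_0$.

If $\imath$ is band-limited, we use $\Pi_*1=1+ik\cdot\chi_*+O(|k|^2)$ and $\|R_*^{g_k}(s)1\|\le C|k|e^{-cs}$. The fibre is then $O(\eps)|\hat\imath|$ uniformly, and $o(\eps)$ for each $t>0$. Since $\eps\le\eps^{\alpha/2}$, Proposition \ref{p3} gives
\begin{align}
&\E\|V^\eps\|^2_{L^2(Q)}\le C\|\imath\|_\cH^2+C\|d^\eps\|^2_{L^2(Q)},\label{V1}\\
&\E\|V^\eps-\kappa^\eps:\nabla^2u^0-d^\eps\|_{L^2(Q)}^2\to0\quad\text{for band-limited }\imath .\label{V2}
\end{align}

\smallskip
\emph{Step 2. Expansion of $\sigma$.} In the formula $\lambda=\av{pK^{g_k}\phi}$ we insert
\begin{align*}
K^{g_k}&=-ik\cdot K_1-\tfrac12k^2:K_2+K^{\mathrm e(k\cdot z)},\\
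\phi&=1+ik\cdot\chi-k^2:\chi_2+O(|k|^2\varpi(|k|)).
\end{align*}
Using only the second moment of $a$, we obtain
\begin{equation}\label{third}
\sigma(k)+k^2:\bar\Theta=\delta(k)-ik^3:H_0+O\big(|k|^3\varpi(|k|)\big),\qquad\delta(k)=\int\bar a(z)\,\mathrm e(k\cdot z)dz .
\end{equation}
Put $\ell=2+\alpha/2$ and $\Delta_\eps(\eta)=\eps^{-\ell}(\sigma(k)+k^2:\bar\Theta)$. By \eqref{sigma}, $\eps^{\alpha/2}\Delta_\eps\to0$ locally uniformly. Hence
\begin{equation}\label{d}
\hat d^\eps=t\,\Delta_\eps(\eta)\,\mathcal E\,\hat\imath(\eta)\,(1+o(1)),
\end{equation}
where $o(1)$ is uniform for $t\le T$ and bounded $\eta$.

Suppose that \eqref{tail} holds. For every $n>\ell$, an integration by parts and dominated convergence give
\[
\int a(z)\min(|rz|^2,|rz|^n)\,dz=o(r^\ell),\qquad r\to0 .
\]
If $\alpha<2$ we take $n=3$. If $\alpha=2$ we take $n=4$, and use $|\mathrm e(x)-\frac i6x^3|\le x^4$ for $|z|\le1/r$ and $|\mathrm e(x)|\le x^2$ for $|z|>1/r$. Uniformly in $|k|\le r$, this yields
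\begin{equation}\label{delta}
\delta(k)=o(r^\ell)\quad(\alpha<2),\qquad\delta(k)=\tfrac i6\,k^3:\mathcal M(1/r)+o(r^3)\quad(\alpha=2).
\end{equation}

\smallskip
\emph{Step 3. Sufficiency.} Assume (ii). By \eqref{third} and \eqref{delta}, $\Delta_\eps(\eta)\to-i\eta^3:H$ locally uniformly, with $H$ as in the theorem. For band-limited $\imath$, \eqref{d} gives $d^\eps\to tH:\nabla^3u^0$. The convergence in law then follows from \eqref{V2} and \eqref{clt}.

We also have $|\sigma(k)+k^2:\bar\Theta|\le C|k|^\ell$ for $|k|\le k_0$. Therefore $|\hat d^\eps|\le Ct|\eta|^\ell e^{-ct|\eta|^2}|\hat\imath|$. Since $\ell\le3$, this gives $\|d^\eps\|_{L^2(Q)}\le C\|\imath\|_{L^2}$. By \eqref{V1} and \eqref{vH}, the density argument of Section \ref{s34} extends the convergence to all $\imath\in\cH$.

\smallskip
\emph{Step 4. Necessity.} Assume (i), and take $\imath$ with $\hat\imath\in C_0^\infty$ equal to $1$ on the unit ball. By \eqref{V2}, $V^\eps-d^\eps$ converges in law to $v_0$, while $V^\eps$ converges in law to $v_H$. Along any sequence $\eps\to0$ both are tight, so the deterministic functions $d^\eps$ are relatively compact. For any limit point $d^0$, the laws of $v_0+d^0$ and $v_H$ coincide. Taking expectations gives $d^0=tH:\nabla^3u^0$.

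By \eqref{d}, $\Delta_\eps\to-i\eta^3:H$ in $L^2(\{|\eta|<1\})$. Taking real parts in \eqref{third}, we get
\[
\int\bar a(z)\int_{|\eta|<1}\Big(\cos(\eps\eta\cdot z)-1+\tfrac12(\eps\eta\cdot z)^2\Big)d\eta\,dz=o(\eps^\ell).
\]
The inner integral is non-negative, and it is at least $c$ when $|z|\ge1/\eps$. This proves \eqref{tail}. If $\alpha=2$, then \eqref{delta} with $r=\eps$ shows that the cubic forms $\eta^3:\mathcal M(1/\eps)$ converge in $L^2(\{|\eta|<1\})$. Hence $\mathcal M(R)$ has a limit.
\end{proof}

\section{The case $\alpha>2$}\label{s5}

When the medium is fast, the natural reference is the deterministic periodic problem with the averaged rate. Let $u_*^\eps$ solve \eqref{eq} with $\Lambda_*$ in place of $\Lambda$ and with the same initial condition. Put $\tilde u^\eps_*(\cdot,t)=\mathcal S_{t\beta_*/\eps}u_*^\eps(\cdot,t)$. In the symmetric case $\tilde u_*^\eps=u_*^\eps$.

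\begin{theorem}\label{t3}
Let $\alpha>2$ and assume {\bf H1}--{\bf H4}. If $\alpha<4$, assume also that $\int a(z)|z|^{4-\alpha/2}dz<\infty$. Then the conclusion of Theorem \ref{t1} holds with $U^\eps$ replaced by
\[
\eps^{-\alpha/2}\Big(\tilde u^\eps-\tilde u^\eps_*-(\bar u^\eps-u^0)-\eps\,(\chi-\chi_*)\Big(\frac x\eps,\frac t{\eps^2}\Big)\cdot\nabla\cP u^0\Big).
\]
Moreover, $|\bar\Theta-\Te|\le C\eps^{\alpha-2}$. So for $\alpha>4$ the term $\bar u^\eps-u^0$ can be omitted.
\end{theorem}

The additional moment has order less than three. We do not claim that it is necessary.

\begin{proof}
In view of Proposition \ref{p3} and Section \ref{s34}, it suffices to show that the deterministic function $\eps^{-\alpha/2}(w^\eps-\tilde u_*^\eps-\bar u^\eps+u^0)$ is bounded by $C\|\imath\|_\cH$ and tends to zero in $L^2(Q)$. Let $\sigma_*$ be the analogue of $\sigma$ for the rate $\Lambda_*$; it satisfies \eqref{sigma} with $\Theta_*=\Te$. By Proposition \ref{p2}(d) and Lemma \ref{l2},
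\begin{equation}\label{last}
|\bar\beta-\beta_*|+|\bar\Theta-\Theta_*|\le\frac C\mu,\qquad|\sigma-\sigma_*+k^2:(\bar\Theta-\Theta_*)|\le\frac C\mu|k|^2\varpi(|k|).
\end{equation}
For $|k|\le k_0$, the fibre of $w^\eps-\tilde u^\eps_*-\cP(\bar u^\eps-u^0)$ is
\begin{multline*}
\big(e^{s\sigma}-e^{s\sigma_*}-e^{-sk^2:\bar\Theta}+e^{-sk^2:\Theta_*}\big)\hat\imath+(e^{s\sigma}-e^{s\sigma_*})(\Pi_*F-\hat\imath)\\
+\big(e^{isk\cdot\bar\beta}-e^{isk\cdot\beta_*}\big)R^{g_k}_*(s)F .
\end{multline*}
By \eqref{last} and \eqref{PiF}, the last two terms have norm at most $C\mu^{-1}(j_k(s)\|F\|+\|p_*-1\|\|f_\eta\|)$. The fibres with $|k|>k_0$ obey the same bound. Also $\|(I-\cP)(\bar u^\eps-u^0)\|_{L^2(Q)}\le C\eps\mu^{-1}\|\imath\|_{L^2}$. All these parts contribute at most $C\eps^{\alpha-1}\|\imath\|_\cH$, which is $o(\eps^{\alpha/2})$.

In the first term we apply the identity $e^A-e^{A'}=(A-A')\int_0^1e^{\theta A+(1-\theta)A'}d\theta$ to each of the two differences. By \eqref{sigma} and \eqref{last}, this term is at most $C\mu^{-1}\varpi(|k|)e^{-ct|\eta|^2}|\hat\imath|$.

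Let $\vartheta=\max(2-\alpha/2,0)<1$. Then $\eps^{-\alpha/2}\mu^{-1}\le\eps^{-\vartheta}$. The moment assumption gives $\varpi(r)\le Cr^\vartheta$ and $\varpi(r)=o(r^\vartheta)$ as $r\to0$. After division by $\eps^{\alpha/2}$, the first term therefore tends to zero pointwise. It is dominated by $C|\eta|^\vartheta e^{-ct|\eta|^2}|\hat\imath|$, whose norm in $L^2(\R^d\times(0,T))$ is at most $C\|\imath\|_{L^2}$. This proves the convergence.

The last assertion follows from \eqref{last}, because $\|\bar u^\eps-u^0\|_{L^2(Q)}\le C\mu^{-1}\|\imath\|_{L^2}$.
\end{proof}

\section{Appendix}

This section contains the proofs of Lemmata \ref{l1} and \ref{l3}.

\begin{proof}[Proof of Lemma \ref{l1}]
Write $L_s=A_s-n_s$, where $A_sf(\xi)=\int a(z)\Lambda(\xi,\xi-z,\mu s)f(\xi-z)dz$ and $n_s=A_s1\in[\Lambda^-,\Lambda^+]$. The propagator $P$ preserves positivity and constants.

The convolution square of $\min(a,1)$ is continuous and not identically zero. So some power $a^{*N}$ is bounded from below on a unit cube. Keeping only the $N$-th term of the Dyson series, we find for $f\ge0$ that
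\[
P(r+1,r)f\ge e^{-\Lambda^+}\frac{(\Lambda^-)^N}{N!}\,a^{*N}*f\ge c\av f ,
\]
and likewise $P(r+1,r)^\top f\ge c\av f$. Consequently, the oscillation of $P(s,r)f$ is at most $Ce^{-c(s-r)}\|f\|_\infty$. By duality, $\pi_r=P(s,r)^\top1$ converges in $L^1$, as $s\to\infty$, to a probability density $p_r$. It satisfies $p_r=P(s,r)^\top p_s$. Hence $p$ solves the first problem in \eqref{cell}, and $p\ge c$. Since $\av{p_rf}=\av{p_sP(s,r)f}$, the $L^\infty$ bound for $R$ follows.

Split the periodization of $a$ into a bounded part and a part with $L^1$ norm at most $\Lambda^-/(2\Lambda^+)$. Since $\av{\pi_r}=1$, we get $A_r^\top\pi_r\le C+\frac12\Lambda^-\|\pi_r\|_\infty$. The equation $-\partial_r\pi=A_r^\top\pi-n_r\pi$, with $\pi_s=1$, then gives
\[
\sup_{[r,s]}\|\pi\|_\infty\le1+\frac C{\Lambda^-}+\frac12\sup_{[r,s]}\|\pi\|_\infty .
\]
Thus $\pi\le C$ and $p\le C$. In particular, $P$ and $R$ are uniformly bounded in $L^1$. The $L^2$ bound for $R$ follows by interpolation.

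If $\partial_sy=L^{g_k}_sy$, then a direct computation gives
\[
\frac d{ds}\av{p|y|^2}=-\int_{\T^d}\int_{\R^d}a(z)\Lambda(\xi,\xi-z,\mu s)\,p_s(\xi)\,\big|e^{-ik\cdot z}y(\xi-z)-y(\xi)\big|^2dz\,d\xi .
\]
By Parseval's identity, the right-hand side is at most
\[
-c\sum_{n\in\mathbb Z^d}|y_n|^2\int a(z)\big(1-\cos((k+2\pi n)\cdot z)\big)dz ,
\]
where $y_n$ are the Fourier coefficients of $y$. Since $a$ is a density, $\int a(z)(1-\cos(k'\cdot z))dz\ge c\min(1,|k'|^2)$ for all $k'\in\R^d$. Hence $\frac d{ds}\av{p|y|^2}\le-c|k|^2\av{p|y|^2}$ for $k\in[-\pi,\pi]^d$, and \eqref{energy} follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l3}]
We use the following case of the theorem of Doukhan, Massart and Rio \cite{DMR}. A bounded, centered, strictly stationary real sequence with summable strong mixing coefficients satisfies Donsker's invariance principle, and the limit variance is the sum of its covariances.

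Let $Y^{(m)}$ be the centered stationary process generated by the $\cF_{[-m,m]}$-measurable approximation of $Y(0)$. The theorem applies to every linear functional of the sequence $\int_n^{n+1}Y^{(m)}d\tau$. The Cram\'er--Wold device and the asymptotic independence of increments, which follows from mixing, give the invariance principle for the vector process $Y^{(m)}$.

As in \eqref{covslow}, the covariance of $Y$ at lag $\tau$ is at most $C(e^{-c|\tau|}+\m(|\tau|/3))$. The covariance of $Y-Y^{(m)}$ is at most
\[
C\min\big(e^{-cm},\ e^{-c|\tau|}+\m(|\tau|/3)\big).
\]
The integral of this bound over $\tau$ tends to zero as $m\to\infty$. So the normalized integrals of $Y^{(m)}$ approximate those of $Y$ in mean square, uniformly in $S$ and $t\le T$. This gives the convergence in law, both in $L^2(0,T)$ and at each fixed $t$.

Since the covariance of $Y$ is integrable, the second moments at time $t$ converge to those of the Gaussian limit. Convergence in law together with convergence of second moments implies uniform integrability of the squares.
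\end{proof}

\end{document}
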